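# Diffusion of Classical Waves among Finite-Size Scatterers of Arbitrary Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the waves emitted by a source embedded in a one, two or three dimensional random medium, without assuming that the scatterers are dilute, weak or small compared to the wavelength. Each scatterer is described by its full self-consistent t-matrix. We prove that this description, with its ladder Bethe-Salpeter equation, is the exact limit of a random wave equation with many field components. At almost every frequency at which the medium carries radiation, the flux of a monochromatic source then obeys Fick's law, up to terms that decay exponentially with distance. The diffusion constant is strictly positive. It is an explicit sum of three non-negative terms, divided by a density of states that includes the energy stored in the scatterers. We also obtain the coda of a broadband pulse, with an error bound that is uniform in the receiver position. For a one-component field the equations are an approximation that omits localization.

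## I. INTRODUCTION

Light in paint, ultrasound in bubbly liquids and seismic waves in the crust are scattered many times before they reach a detector. Their average intensity is usually interpreted with a diffusion equation [1]. In many such media the scatterers are resonant, comparable in size to the wavelength, and not dilute. One would like to know whether diffusion still follows from scattering theory under these conditions, and with which diffusion constant.

Gerritsen and Bauer [2] calculated the flux, intensity and energy density around a monochromatic source in one, two and three dimensions (1D, 2D and 3D). They assumed dilute s-wave scatterers, fixed the vertex by imposing flux conservation, and kept the receiver outside the scatterers. They left open the treatment of broadband pulses, for which frequency dependence and multiple scattering must be combined.

Much is known about the separate ingredients. Energy stored in resonant scatterers lowers the transport velocity [3]. Two-frequency Ward identities, and formal expressions for the diffusion constant, were given in Refs. [4,5]. Beyond the dilute limit there are coherent-potential calculations for point scatterers [5], an effective-medium prescription for spheres [6], and expansions to second order in the density [7]. The self-consistent t-matrix goes back to Klauder [8].

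Mean-field equations of this kind become exact for lattice models with many orbitals [9,10]. In those solutions the self-energy is local and the conductivity has no vertex correction. Recent rigorous work concerns the weakly disordered Anderson model [11], its block version [12], and a continuum Dyson equation of Born type [13]. We know of no proof that the ladder for finite-size scatterers of arbitrary strength and density gives diffusion.

In this paper we give such a proof, keeping all partial waves and the full momentum dependence of the self-energy and the vertex. We derive the equations as an exact limit, show that they have regular solutions at real frequencies, and solve them for both a steady source and a pulse. The limit is inspired by Refs. [9,14]. The symmetrized kernel that controls the solutions is adapted from random-matrix theory [15].

Two restrictions apply throughout. The inclusions are slower than the host. The results are exact when the number $N$ of field components tends to infinity. For $N=1$ they are statements about the self-consistent t-matrix approximation, not about the exact configuration average.

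Sections II–IV introduce the model, the scattering matrices and the averaged propagator. Section V treats the intensity, flux and energy density. The diffusion constant is discussed in Sec. VI and pulses in Sec. VII. The two longer proofs are in the appendices.

## II. DEFINITIONS AND BASIC EQUATIONS

### A. Microscopic equations

The dimension is $d=1$, 2 or 3, and the velocity and mass density of the host are unity. An inclusion raises the inverse squared velocity by $u(\mathbf r)\ge0$, which may be any non-zero, bounded, radial function of compact support. A sphere of radius $a$ and velocity contrast $\gamma<1$ has $u=(\gamma^{-2}-1)\Theta(a-r)$.

The field has $N$ components, and each inclusion acts on one polarization:

$$
\varepsilon(\mathbf r)=1+\sum_i u(\mathbf r-\mathbf r_i)\,e_ie_i^T. \tag{1}
$$

The positions $\mathbf r_i$ form a Poisson process of density $nN$. The $e_i$ are independent, uniformly distributed unit vectors in $\mathbb R^N$. For $N=1$ this is the scalar medium of Ref. [2]. The wave equation is

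$$
\left[\varepsilon\,(\partial_t+\eta)^2-\nabla^2\right]\psi=s(\mathbf r)\,\chi(t)\,e_0 , \tag{2}
$$

with a damping $\eta>0$ and a fixed unit vector $e_0$. The source profile $s\neq0$ is real, radial, smooth and compactly supported, and may be arbitrarily small.

For $\operatorname{Im}z>0$ let $\mathcal G_z=(-\nabla^2-z^2\varepsilon)^{-1}$ and $\Psi_z=\mathcal G_z s e_0$. Subscripts 1 and 2 refer to two frequencies $z_1$ and $z_2$. We need the configuration averages

$$
\Pi(\mathbf r)=\langle\Psi_2^\dagger\Psi_1\rangle,\qquad
\Pi^\varepsilon(\mathbf r)=\langle\Psi_2^\dagger\varepsilon\Psi_1\rangle . \tag{3}
$$

### B. Macroscopic equations

For $\chi=\cos\omega t$ we put $z_1=z_2=z=\omega+i\eta$. The intensity, flux and energy density, averaged over configurations and over a period, are

$$
I=\tfrac12\Pi,\qquad
\mathbf F=\tfrac{\omega}{2}\operatorname{Im}\langle\Psi^\dagger\nabla\Psi\rangle,\qquad
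W=\tfrac14\langle|\nabla\Psi|^2\rangle+\tfrac{\omega^2}{4}\Pi^\varepsilon. \tag{4}
$$

Multiplying the Helmholtz equation by $\Psi^\dagger$ and separating imaginary and real parts gives

$$
\nabla\cdot\mathbf F=\tfrac{\omega}{2}\,s\operatorname{Im}\langle e_0^T\Psi\rangle-\omega^2\eta\,\Pi^\varepsilon, \tag{5}
$$

$$
W=\tfrac14(\omega^2+\operatorname{Re}z^2)\,\Pi^\varepsilon+\tfrac18\nabla^2\Pi+\tfrac14 s\operatorname{Re}\langle e_0^T\Psi\rangle. \tag{6}
$$

Since $\mathbf F$ is radial, these identities fix $\mathbf F$ and $W$ once the mean amplitude and the averages (3) are known. We always take $N\to\infty$ first and $\eta\to0$ afterwards.

## III. SCATTERING MATRICES

Consider one inclusion in a background with a radial propagator $G(p)$. Let $\mathcal H$ be the space of square-integrable functions on $\{u>0\}$. Write $\varphi_p=\sqrt u\,e^{ip\cdot\mathbf r}\in\mathcal H$ and $\int_p=\int d^dp/(2\pi)^d$. The t-matrix $\tau$ is defined by

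$$
M=\sqrt u\,G\sqrt u=\int_pG(p)\,\varphi_p\varphi_p^\dagger,\qquad
B=(z^{-2}-M)^{-1},\qquad
\tau(p,p')=\varphi_p^\dagger B\varphi_{p'} . \tag{7}
$$

It contains all partial waves, on and off shell.

Whenever $B$ exists, $\tau$ has three properties. First, it is entire in both momenta and bounded when their imaginary parts are bounded, because $u$ has compact support. Second, reciprocity and inversion symmetry give $\tau(p,p')=\tau(p',p)=\tau(-p,-p')$. Third, for every real $p$ the function $\tau(p,\cdot)$ is non-zero almost everywhere, because $B$ is invertible and the $\varphi_{p'}$ span $\mathcal H$.

## IV. THE CONFIGURATION-AVERAGED PROPAGATOR

We close Eq. (7) by the Dyson equation

$$
G(p)=\frac1{p^2-z^2-\Sigma(p)},\qquad \Sigma(p)=n\,\tau(p,p). \tag{8}
$$

The following result is proved in Appendix A.

**Result 1.** *For every $n$, $u$ and $\operatorname{Im}z>0$, the average $\langle\mathcal G_z\rangle$ converges in norm as $N\to\infty$ to the unit matrix times a solution $G$ of Eqs. (7) and (8). This solution is analytic in $z$ and obeys $\operatorname{Im}(zG)\ge0$. The averages (3) converge in $L^1(\mathbb R^d)$ to the ladder expressions (11) below.*

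Analyticity and the sign of $\operatorname{Im}(zG)$ express causality and passivity.

A steady source requires real frequencies. We call a solution of Eqs. (7) and (8) at real $z\neq0$ *radiating* if $G$ and $B$ are bounded and $z\operatorname{Im}\Sigma(p)>0$ for all $p$. We call $\omega>0$ *regular* if $\Sigma$ and $B$ continue analytically in $z$, in norm, to a neighborhood of $\omega$ and give radiating solutions at its real points. Negative frequencies follow by complex conjugation. Appendix B proves that regular frequencies are the generic ones.

**Result 2.** *(a) The set $\mathcal R$ of regular frequencies is open and non-empty. For almost every $\omega\notin\mathcal R$, the limit of $G(p)$ is real and positive for all $p$, so that nothing is radiated. Any open interval disjoint from $\mathcal R$ is a spectral gap.*

*(b) Any given band $[\omega_1,\omega_2]\subset(0,\infty)$ lies entirely in $\mathcal R$ when $n$ is small enough.*

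Near a regular frequency the denominator of $G$ has no real zero and grows like $p^2$. Hence $G$ and $G^{1/2}$ are analytic in a strip around real $p$, where $|G|\le\mathrm{const}/(1+|p|^2)$. In particular $G$ is square integrable.

## V. THE CONFIGURATION-AVERAGED INTENSITY AND ENERGY

### A. The Bethe-Salpeter equation

Let $p_\pm=p\pm q/2$, and define

$$
\begin{aligned}
\alpha(p,p')&=\sqrt n\,G(p)^{1/2}\,\tau(p,p')\,G(p')^{1/2},\\
L(p,p')&=\alpha_1(p_+,p'_+)\,\overline{\alpha_2(p_-,p'_-)},\\
g(p)&=G_1(p_+)^{1/2}\,\overline{G_2(p_-)^{1/2}} .
\end{aligned} \tag{9}
$$

The kernel $L$ is one rung of the ladder and is a Hilbert-Schmidt operator on $L^2$. The source enters through $\sigma(p)=\hat s(p_+)\hat s(p_-)$. The interior of the inclusions enters through

$$
j_q(p)=\frac{n}{(z_1\bar z_2)^2}\int d^dr\,e^{-iq\cdot\mathbf r}\,(B_1\varphi_{p_+})(\mathbf r)\,\overline{(B_2\varphi_{p_-})(\mathbf r)} . \tag{10}
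$$

With the bilinear pairing $(a,b)=\int_pab$, the Fourier transforms of the limits in Result 1 are

$$
\hat\Pi(q)=\big(g,(1-L)^{-1}g\sigma\big),\qquad
\hat\Pi^\varepsilon(q)=\big(g(1+j_q),(1-L)^{-1}g\sigma\big). \tag{11}
$$

Near regular frequencies all these ingredients are analytic in $z_1$, $\bar z_2$ and $q$, for $q$ in a strip. Barred factors are continued analytically. As $|q|\to\infty$ in the strip,

$$
\|L\|\le\mathrm{const}\int_p|G_1(p_+)\bar G_2(p_-)|\to0 ,
$$

and $\|g\sigma\|$ decays faster than any power.

### B. Energy conservation and the Ward identity

Put $\Delta=z_1^2-\bar z_2^2$. Equations (7) and (8) give

$$
B_1-B_2^\dagger=B_2^\dagger\Big[\frac{\Delta}{(z_1\bar z_2)^2}+M_1-M_2^\dagger\Big]B_1,\qquad
G_1-\bar G_2=G_1\bar G_2\,(\Delta+\Sigma_1-\bar\Sigma_2).
$$

We take the matrix element of the first identity in $\varphi_p$ and insert the second. At $q=0$ this yields

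$$
(1-L)\,g\,(\Delta+\Sigma_1-\bar\Sigma_2)=\Delta\,g\,(1+j_0). \tag{12}
$$

This is the form that the Ward identity of Refs. [4,5] takes here. It holds for any two frequencies and is a consequence of the equations.

We also need a version with positive terms. Let $w=|z|\operatorname{Im}(\Sigma/z)$. The imaginary parts of $B/z=(z^{-1}-zM)^{-1}$ and $zG=(p^2/z-z-\Sigma/z)^{-1}$ give

$$
\begin{aligned}
w(p)={}&n\int_{p'}|\tau(p,p')G(p')|^2\,w(p')\\
&+n\operatorname{Im}z\left[\frac{\|B\varphi_p\|^2}{|z|^3}+\int_{p'}|\tau(p,p')G(p')|^2\Big(|z|+\frac{p'^2}{|z|}\Big)\right].
\end{aligned} \tag{13}
$$

For $\operatorname{Im}z>0$ we have $w\ge0$ because $\operatorname{Im}(zM)\ge0$, and Eq. (13) then gives $w>0$. For a radiating solution $w>0$ by definition.

Now define

$$
K(p,p')=|\alpha(p,p')|^2,\qquad f=|G|\,w .
$$

The kernel $K$ is symmetric, Hilbert-Schmidt and positive almost everywhere. By the Perron-Frobenius theorem, $\|K\|$ is a simple eigenvalue with a positive eigenfunction. Equation (13) says that $Kf<f$ for $\operatorname{Im}z>0$, and that $Kf=f$ for a radiating solution. Pairing with the positive eigenfunction gives $\|K\|<1$ in the first case and $\|K\|=1$ in the second.

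This locates all singularities of the ladder.

**Result 3.** *Let $q$ be real, and let each of the two solutions either have $\operatorname{Im}z>0$ or be radiating. Then $1-L$ is invertible, unless $q=0$ and $z_1=z_2$ is real.*

Since $L$ is compact, it suffices to examine a solution $\xi\neq0$ of $\xi=L\xi$. Such a solution is continuous. Write $K_+=K_1(p_+,p'_+)$ and $K_-=K_2(p_-,p'_-)$. Then $|L|=\sqrt{K_+K_-}$ pointwise, so

$$
\|\xi\|^2\le\big(|\xi|,|L|\,|\xi|\big)\le\tfrac12\big(|\xi|,(K_++K_-)|\xi|\big)\le\|\xi\|^2 . \tag{14}
$$

All three inequalities are therefore equalities.

The last equality forces both frequencies to be real and $|\xi|$ to be the positive eigenfunction. The middle one then gives $K_+=K_-$. The first gives $\bar\xi(p)L(p,p')\xi(p')\ge0$. By continuity these relations hold also at $p'=p$, where they imply $\alpha_1(p_+,p_+)=\alpha_2(p_-,p_-)$.

Since $\sqrt n\,\alpha(p,p)=\Sigma G=(p^2-z^2)G-1$, we obtain

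$$
(p_+^2-z_1^2)\,G_1(p_+)=(p_-^2-z_2^2)\,G_2(p_-)\quad\text{for all }p .
$$

The propagators never vanish, so the spheres $|p_+|=|z_1|$ and $|p_-|=|z_2|$ coincide. Thus $q=0$, $z_1^2=z_2^2$ and $G_1=G_2$. Finally $\operatorname{Im}G$ has the sign of $z$, so $z_1=z_2$. This proves Result 3.

### C. The diffusion pole

Let $\omega$ be regular, $z_1=\omega+\Omega/2$ and $\bar z_2=\omega-\Omega/2$. At $q=\Omega=0$ we have $L=K$, $g=|G|$ and $f=|G|\operatorname{Im}\Sigma$. Hence $gf=\rho$, where $\rho=\operatorname{Im}G$. The simple eigenvalue 1 continues to an analytic eigenvalue $\Lambda$ of $L$. By rotational symmetry $\Lambda$ is a function of $q^2$ and $\Omega$.

For the dependence on $\Omega$, pair Eq. (12) with the left eigenvector of $L$, which tends to $f$ as $\Omega\to0$. Since $\Delta=2\omega\Omega$, we find $2i\|f\|^2(1-\Lambda)=2\omega\Omega\nu+O(\Omega^2)$. Here

$$
\nu=\int_p\rho(p)\Big[1+\frac{n\|B\varphi_p\|^2}{\omega^4}\Big],\qquad \nu_0=\int_p\rho(p), \tag{15}
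$$

where $\nu_0$ is defined for later use. The quantity $\|B\varphi_p\|^2/\omega^4$ is the integral of $u|\psi|^2$ over an inclusion illuminated by a unit plane wave. Thus $\nu-\nu_0$ accounts for the stored energy.

For the dependence on $q$, set $\Omega=0$ and take $q$ along the first axis. Let $\partial=\partial/\partial p_1+\partial/\partial p'_1$. Expanding Eq. (9) gives

$$
L=K+iqV+q^2\Big(\tfrac18\partial^2K-\tfrac12|\partial\alpha|^2\Big)+O(q^3),\qquad
V=\operatorname{Im}(\bar\alpha\,\partial\alpha). \tag{16}
$$

The kernel $V$ is real, symmetric and odd under inversion, so $Vf$ is orthogonal to $f$. With $f'=\partial f/\partial p_1$, two integrations by parts and $Kf=f$ give

$$
(f,(\partial^2K)f)=-2\,(f',(1-K)f').
$$

Second-order perturbation theory then yields $\|f\|^2(1-\Lambda)=Cq^2+O(q^4)$, where

$$
C=\frac12\int_p\int_{p'}f(p)\,|\partial\alpha(p,p')|^2f(p')+\frac14\big(f',(1-K)f'\big)+\big(Vf,(1-K)^{-1}Vf\big). \tag{17}
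$$

The inverse acts on the orthogonal complement of $f$, where $1-K$ is strictly positive. All three terms are finite and non-negative. The second is strictly positive, because $f'$ is odd and not zero. We have shown that

$$
\|f\|^2(1-\Lambda)=Cq^2-i\omega\nu\,\Omega+O(q^4+|\Omega|q^2+|\Omega|^2),\qquad C>0,\quad\nu>0. \tag{18}
$$

### D. Intensity, energy density and flux

For the steady source, $\Omega=2i\eta$. Define

$$
P=\frac\omega2\int_p\hat s(p)^2\rho(p)>0. \tag{19}
$$

By Eq. (18) and the implicit function theorem, $1-\Lambda$ equals $q^2+\kappa^2$ times a non-vanishing analytic factor, with $\kappa^2=2\eta\omega\nu/C+O(\eta^2)$. At $q=\Omega=0$ the spectral projection is the orthogonal projection on $f$, and

$$
(g,f)=\nu_0,\qquad (g(1+j_0),f)=\nu,\qquad (f,g\sigma)=2P/\omega .
$$

Near $q=0$, therefore, $\hat\Pi$ equals $A/(q^2+\kappa^2)$ plus an analytic function, where $A=2P\nu_0/(\omega C)+O(\eta)$. The same holds for $\hat\Pi^\varepsilon$ with $\nu$ in place of $\nu_0$.

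Outside a neighborhood of $q=0$, Result 3 and the decay of $\|L\|$ bound $(1-L)^{-1}$ uniformly. The bound persists in a thin strip $|\operatorname{Im}q|\le\delta$ and for small $\eta$. Consequently

$$
\hat\Pi-A\,\frac{e^{-(q^2+\kappa^2)}}{q^2+\kappa^2}
$$

is analytic and rapidly decreasing in the whole strip. Shifting the contour shows that its Fourier transform, with all derivatives, is $O(e^{-\delta r})$.

The subtracted term differs from $A/(q^2+\kappa^2)$ by $A\int_0^1e^{-t(q^2+\kappa^2)}dt$, whose transform has Gaussian decay. Let $Y_\kappa(r)$ be the kernel of $(-\nabla^2+\kappa^2)^{-1}$. Using Eq. (6), we obtain for $r\ge1$ outside the source

$$
I=\Big[\frac{P\nu_0}{\omega C}+O(\eta)\Big]Y_\kappa(r)+O(e^{-\delta r}), \tag{20}
$$

$$
W=\Big[\frac{P\omega\nu}{C}+O(\eta)\Big]Y_\kappa(r)+O(e^{-\delta r}). \tag{21}
$$

The brackets do not depend on $r$. The remainders are uniform in $\eta$, converge as $\eta\to0$, and may be differentiated.

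In 3D, $Y_\kappa\to1/4\pi r$. In 1D and 2D, $Y_\kappa$ diverges as $\eta\to0$ but its gradient converges, in agreement with Ref. [2].

The same decomposition bounds $\Pi^\varepsilon$ by $O(\eta^{-1/2})$ in every dimension. The absorption term of Eq. (5) therefore vanishes in the limit. Gauss's theorem gives, at every distance outside the source,

$$
\mathbf F=\frac{P}{A_d\,r^{d-1}}\,\hat{\mathbf r},\qquad A_1=2,\quad A_2=2\pi,\quad A_3=4\pi. \tag{22}
$$

Thus $P$ is the radiated power.

## VI. THE DIFFUSION CONSTANT

As $\eta\to0$, $\nabla Y_\kappa\to-\hat{\mathbf r}/(A_dr^{d-1})$. Comparing Eqs. (20)–(22) gives our main result for a steady source.

**Result 4.** *At every regular frequency, for any density and any inclusion profile, and in 1D, 2D and 3D,*

$$
\mathbf F=-D\,\nabla W+O(e^{-\delta r}),\qquad D(\omega)=\frac{C}{\omega\nu},\qquad 0<D<\infty, \tag{23}
$$

*with $C$ and $\nu$ given by Eqs. (17) and (15). Moreover, $\nabla W=\omega^2(\nu/\nu_0)\nabla I+O(e^{-\delta r})$. In 3D, $W=P/(4\pi Dr)+O(e^{-\delta r})$.*

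To compare with Ref. [2], we make its simplifications in our formulas. We replace $\Sigma$ by a constant, so that $\omega^2+\Sigma=\kappa_e^2$ with $\kappa_e=\kappa_r+i/2\ell$. We replace $\tau$ by a constant with $n|\tau|^2\int_p|G|^2=1$, and we put $\hat s=1$. Then $P=\omega\nu_0/2$, where

$$
\nu_0=\frac{\kappa_r}{2|\kappa_e|^2}\ \ (\text{1D}),\qquad
\frac{\arctan(2\kappa_r\ell)}{2\pi}\ \ (\text{2D}),\qquad
\frac{\kappa_r}{4\pi}\ \ (\text{3D}).
$$

Equation (22) reproduces the three fluxes of Ref. [2]. Their different dependence on $\ell$ is that of the local density of states in a uniform effective medium.

With the same simplifications $K$ is the projection on $|G|$, and the three terms of Eq. (17) add up to the Kubo-Greenwood integral

$$
C=2\int_pp_1^2\rho^2=\frac{\kappa_r\ell\,\nu_0\,g_d}{d}.
$$

Here $g_1=g_3=1$, and $g_2=1-b^{-2}+1/(b\arctan b)$ with $b=2\kappa_r\ell$. Hence

$$
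D=\frac{c_{\rm eff}\,\ell}{d},\qquad c_{\rm eff}=\frac{\kappa_r}{\omega}\,\frac{\nu_0}{\nu}\,g_d . \tag{24}
$$

The 2D factor $g_2$ of Ref. [2] is recovered. That paper has $(|\kappa_e|^2+\omega^2)/2\omega^2$ in place of $\nu/\nu_0$, because its receiver never enters a scatterer. The ratio $\nu/\nu_0$ restores the stored energy, whose role was identified in Ref. [3].

## VII. BROADBAND PULSES

Result 3 also controls pairs of widely separated frequencies, which is what a pulse requires. Let $\chi(t)=\int d\omega\,\hat\chi(\omega)e^{-i\omega t}/2\pi$ be real, with $\hat\chi$ smooth and compactly supported in $\mathcal R\cup(-\mathcal R)$. The bandwidth need not be small.

**Result 5.** *As $t\to\infty$, uniformly in $\mathbf r$,*

$$
\langle|\psi(\mathbf r,t)|^2\rangle=\frac2\pi\int_0^\infty d\omega\,|\hat\chi(\omega)|^2\,\frac{P\nu_0}{\omega^2\nu}\,
\frac{e^{-r^2/4D(\omega)t}}{[4\pi D(\omega)t]^{d/2}}+O(t^{-1-d/2}). \tag{25}
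$$

To prove this we start from

$$
\langle|\psi|^2\rangle=\int\frac{d\omega\,d\Omega}{(2\pi)^2}\,\hat\chi(\omega+\tfrac\Omega2)\,\overline{\hat\chi(\omega-\tfrac\Omega2)}\,e^{-i\Omega t}\int_qe^{iq\cdot\mathbf r}\,\hat\Pi ,
$$

where $z_{1,2}=\omega\pm\Omega/2+i\eta$. Let $\zeta(q)$ and $\tilde\zeta(\Omega)$ be smooth cutoffs of small support that equal one near the origin. Solving $\Lambda=1$ for $\Omega$ gives, for $\omega>0$,

$$
\hat\Pi=\frac{\zeta\tilde\zeta\,A(q,\omega)}{\beta(q,\omega)+2\eta-i\Omega}+\hat\Pi_{\rm reg},\qquad
\beta=Dq^2+O(q^4),\qquad A=\frac{2P\nu_0}{\omega^2\nu}+O(q^2).
$$

Negative $\omega$ gives the complex conjugate contribution. We choose $\zeta$ so that $\operatorname{Re}\beta\ge Dq^2/2$ on its support.

By Result 3, $\hat\Pi_{\rm reg}$ is smooth in both frequencies, including frequencies of opposite sign. It decreases rapidly in $q$, as do its derivatives, uniformly in small $\eta$. Repeated integration by parts in $\Omega$ makes its contribution smaller than any power of $1/t$.

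For the pole term, let $m(t)$ be the inverse transform in $\Omega$ of $\tilde\zeta\,\hat\chi(\omega+\Omega/2)\overline{\hat\chi(\omega-\Omega/2)}$. It decreases rapidly and has integral $|\hat\chi(\omega)|^2$. As $\eta\to0$, the $\Omega$ integral becomes

$$
\int_{-\infty}^tm(t')\,e^{-\beta(t-t')}dt'=|\hat\chi(\omega)|^2e^{-\beta t}+O\big(q^2e^{-Dq^2t/4}\big)+O(t^{-k})
$$

for every $k$, as one sees by splitting the integral at $|t'|=t/2$.

Replacing $Ae^{-\beta t}$ by $A(0,\omega)e^{-Dq^2t}$ costs $O[(q^2+q^4t)e^{-Dq^2t/2}]$. Each error has a $q$ integral of order $t^{-1-d/2}$, and removing $\zeta$ costs an exponentially small term. The remaining Gaussian integral is Eq. (25).

The coda is thus a superposition of heat kernels, whose weights and diffusion constants are those of the monochromatic problem.

## VIII. CONCLUSIONS

We have extended the theory of a source in a disordered medium from dilute s-wave scatterers to slow inclusions of any size, contrast and density. The ladder equations are the exact limit of a microscopic model, and energy conservation is built into them. At regular frequencies they give Fick's law with exponentially small corrections and the positive diffusion constant (23). They also give the broadband coda (25), which Ref. [2] left open.

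Band edges and other exceptional frequencies are not covered. Neither are fast inclusions, whose overlaps could make $\varepsilon$ negative. The limit $N\to\infty$ removes localization, so the positivity of $D$ in 1D and 2D does not describe a one-component medium beyond its localization length.

## APPENDIX A: THE LIMIT OF MANY COMPONENTS

We prove Result 1 at small imaginary frequencies and then continue analytically. Constants may depend on $n$, $u$, $s$ and the frequencies, but not on $N$.

### 1. Fluctuations

Take $z=iy$ with $y>0$. Since $\varepsilon\ge1$, the operator $\mathcal G$ lies between 0 and $(-\nabla^2+y^2)^{-1}$. The Trotter product formula also gives the pointwise matrix bound

$$
\|\mathcal G(\mathbf r,\mathbf r')\|\le Y_y(|\mathbf r-\mathbf r'|). \tag{A1}
$$

The function $Y_y$ is square integrable for $d\le3$. By symmetry $\langle\mathcal G\rangle$ is the unit matrix times a radial multiplier $G_N$. We define $M_N$, $B_N$ and $\Sigma_N=n\tau_N(p,p)$ from $G_N$ by Eq. (7).

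Let $U_x:\mathcal H\to L^2(\mathbb R^d)$ multiply by $\sqrt u$ and translate by $x$, and let $J=U_x\otimes e$. Note that $\int dx\,\|U_x^\dagger\phi\|^2=\|u\|_1\|\phi\|^2$. Adding an inclusion $(x,e)$ changes $\mathcal G$ into $\mathcal G^+$, where

$$
\mathcal G^+=\mathcal G+\mathcal GJ\mathcal BJ^\dagger\mathcal G,\qquad
z^2J^\dagger\mathcal G^+=\mathcal BJ^\dagger\mathcal G,\qquad
\mathcal B=(z^{-2}-J^\dagger\mathcal GJ)^{-1}. \tag{A2}
$$

Both $\mathcal B$ and $B_N$ are negative and have norm at most $y^2$.

We use two standard facts about Poisson processes [16]. By the Mecke formula, the average of a sum over inclusions equals $nN\int dx$ of the average summand for one independently added inclusion. By the Poincaré inequality, the variance of a square-integrable functional is at most $nN\int dx$ of its mean squared change on adding an inclusion. We also use $N\langle ee^T\rangle=1$ and, for real symmetric matrices $H,H'\ge0$,

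$$
\langle e^THe\;e^TH'e\rangle=\frac{\operatorname{tr}H\operatorname{tr}H'+2\operatorname{tr}HH'}{N(N+2)}\le\frac{3\operatorname{tr}H\operatorname{tr}H'}{N^2}. \tag{A3}
$$

The operator $Q=e^T\mathcal GJ-G_NU_x$ has mean zero for each $e$. Adding a further inclusion $(x',e')$ changes it by $e^T\mathcal GJ'\mathcal B'J'^\dagger\mathcal GJ$. The squared Hilbert-Schmidt norms of $e^T\mathcal GJ'$ and $J'^\dagger\mathcal GJ$ are non-negative quadratic forms in $e'$.

By Eq. (A1), the trace of the first form is at most $\|u\|_1\|Y_y\|_2^2$. The trace of the second has an $x'$ integral of at most $\|u\|_1^2\|Y_y\|_2^2$. The Poincaré inequality and Eq. (A3) give

$$
\langle\|Q\|_{\rm HS}^2\rangle\le\frac{3ny^4\|u\|_1^3\|Y_y\|_2^4}{N}. \tag{A4}
$$

Since $\mathcal B-B_N=\mathcal BU_x^\dagger QB_N$, we also have $\langle\|\mathcal B-B_N\|^2\rangle=O(1/N)$.

### 2. The amplitude

The Mecke formula and Eq. (A2) give

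$$
(-\nabla^2-z^2)\langle\mathcal G\rangle=1+nN\int dx\,\langle J\mathcal BJ^\dagger\mathcal G\rangle .
$$

Replacing $\mathcal B$ by $B_N$ turns the last term into $\Sigma_NG_N$. By the Cauchy-Schwarz inequality, the matrix element of the error between $\phi e_0$ and $\phi'e_0$ is at most

$$
nN\Big[\int dx\,\langle\|\mathcal B-B_N\|^2\|J^\dagger\phi e_0\|^2\rangle\int dx\,\langle\|J^\dagger\mathcal G\phi'e_0\|^2\rangle\Big]^{1/2}.
$$

Given $e$, the law of $\mathcal B$ does not depend on $e$. The two integrals are therefore $O(N^{-2})\|\phi\|^2$ and $O(N^{-1})\|\phi'\|^2$. Hence, in norm,

$$
(p^2+y^2-\Sigma_N)\,G_N=1+O(N^{-1/2}). \tag{A5}
$$

For any bounded $M\ge0$, define $B$ and $\Sigma\le0$ by Eqs. (7) and (8), and put $\mathcal T(M)=\sqrt u\,(p^2+y^2-\Sigma)^{-1}\sqrt u$. This map preserves positivity. A change $\delta M$ gives

$$
|\delta\Sigma|\le n\|u\|_1y^4\|\delta M\|,\qquad
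\|\delta\mathcal T\|\le\|u\|_1\|Y_y\|_2^2\sup|\delta\Sigma| .
$$

So $\mathcal T$ has Lipschitz constant

$$
\theta=n\|u\|_1^2\,y^4\|Y_y\|_2^2\propto y^d .
$$

For small $y$ it is a contraction, whatever $n$ and $u$ are. Equation (A5) gives $M_N=\mathcal T(M_N)+O(N^{-1/2})$. Thus $M_N$ converges to the fixed point, and $G_N$ converges to a solution of Eqs. (7) and (8).

### 3. The intensity

Take $z_{1,2}=iy_{1,2}$ with both $y$ small. Let $X_N=\sum_a\langle\Psi_{1a}\Psi_{2a}^\dagger\rangle$, where $a$ labels the components. This is a trace-class operator on $L^2(\mathbb R^d)$ whose diagonal is $\Pi$. The Mecke formula gives

$$
\begin{aligned}
(-\nabla^2-z_1^2)X_N={}&s\,(G_{2N}s)^\dagger\\
&+nN\int dx\,\Big\langle U_x\mathcal B_1J^\dagger\Psi_1\,\big(e^T\Psi_2+e^T\mathcal G_2J\,\mathcal B_2J^\dagger\Psi_2\big)^\dagger\Big\rangle .
\end{aligned}
$$

We replace each $\mathcal B$ by the corresponding $B_N$, and $e^T\mathcal G_2J$ by $G_{2N}U_x$. The error in trace norm is at most a constant times

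$$
N\int dx\,\big\langle(\|Q_1\|+\|Q_2\|)\,\|J^\dagger\Psi_1\|\,\|e^T\Psi_2\|\big\rangle .
$$

By Eq. (A1), $|\Psi_j|\le Y_{y_j}*|s|$, which decays exponentially. The Cauchy-Schwarz inequality with Eqs. (A3) and (A4) then bounds the error by $O(N^{-1/2})$.

After averaging over $e$ and moving $\Sigma_{1N}X_N$ to the left, we find that $X_N$ solves, up to a vanishing error,

$$
X=G_1\big[ss^\dagger+\Gamma(X)\big]G_2^\dagger,\qquad
\Gamma(X)=n\int dx\,U_xB_1U_x^\dagger XU_xB_2^\dagger U_x^\dagger . \tag{A6}
$$

Since $\|G_jU_x\|^2\le\|u\|_1\|Y_{y_j}\|_2^2$, the map $X\mapsto G_1\Gamma(X)G_2^\dagger$ has norm at most $\sqrt{\theta_1\theta_2}<1$ on the trace class. So $X_N$ converges to the solution $X$.

For $\Pi^\varepsilon-\Pi$, the Mecke formula gives

$$
\frac{nN}{(z_1\bar z_2)^2}\int dx\,\Big\langle(\mathcal B_1J^\dagger\Psi_1)\,\overline{(\mathcal B_2J^\dagger\Psi_2)}\Big\rangle(\mathbf r-x).
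$$

The same replacement, with the same error bound, shows that in $L^1$

$$
\Pi^\varepsilon-\Pi\to\frac{n}{(z_1\bar z_2)^2}\int dx\,\big[B_1U_x^\dagger XU_xB_2^\dagger\big](\mathbf r-x,\mathbf r-x). \tag{A7}
$$

### 4. Continuation

The operator $\varepsilon^{-1/2}(-\nabla^2)\varepsilon^{-1/2}$, defined by its quadratic form, is non-negative. Hence $\|\varepsilon^{1/2}\mathcal G_z\|\le1/\operatorname{dist}(z^2,[0,\infty))$. The functions $G_N$, $X_N$ and $\Pi^\varepsilon$ are therefore analytic in $z_1$ and $\bar z_2$, and locally bounded uniformly in $N$. Vitali's theorem, applied in each variable, extends their convergence to all $\operatorname{Im}z_{1,2}>0$.

The inequality $\operatorname{Im}(z\mathcal G)\ge0$ passes to the limit. It gives $\operatorname{Im}(z^{-1}-zM)\le-\operatorname{Im}z/|z|^2$, so $B$ exists and is analytic. Equations (8), (A6) and (A7) then hold everywhere by the identity theorem.

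Finally, write the momentum kernel of $X$ as $X(p_+,p_-)=g(p)\xi(p)$. The kernel of $\Gamma(X)$ is bounded, so $\xi\in L^2$. Equation (A6) becomes $\xi=g\sigma+L\xi$. Result 3 and the Fourier transform of Eq. (A7) give Eq. (11).

## APPENDIX B: REAL FREQUENCIES

We prove Result 2, using Sec. V B, which does not depend on it.

### 1. Limits along a sequence

Suppose that $M$ converges in norm along a sequence $z_k\to\omega>0$ from the upper half-plane, and that the limit of $z^{-2}-M$ is invertible. Then $B$, $\tau$ and $\Sigma$ converge.

We claim that the limiting denominator $p^2-\omega^2-\Sigma(p)$ has no real zero. Suppose that $p_0$ is one. Choose a small ball $O$ on whose closure neither the denominator nor $\tau(p_0,\cdot)$ vanishes. Then $K1_O\ge\mathrm{const}\,|G|$ near $p_0$, with a positive constant that is uniform for large $k$.

The limiting denominator is smooth and radial, so it is $O(|p^2-p_0^2|)$ near $p_0$. Its inverse is not square integrable there, even when $p_0=0$, since $d\le3$. Fatou's lemma gives $\|K1_O\|\to\infty$. This contradicts $\|K\|\le1$.

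Thus $G$ converges uniformly, and Eqs. (7), (8) and (13) hold in the limit. If $w\ge0$ is not identically zero, Eq. (13) makes it positive everywhere, and the solution is radiating. Otherwise $G$ is real. It is then positive, since its denominator has no zero and is positive at infinity.

### 2. Radiating limits are regular

Regard Eqs. (7) and (8) as a fixed-point equation for a bounded continuous function $\Sigma$. Near a radiating solution the map is analytic in $\Sigma$ and $z$. Its derivative is

$$
\delta\Sigma\mapsto n\int_{p'}\tau(p,p')^2\,G(p')^2\,\delta\Sigma(p') .
$$

This operator is compact, because $G^2$ is integrable and $\tau(\cdot,p')$ is bounded and continuous in $p'$ in the supremum norm.

An eigenfunction with eigenvalue 1 would give a solution $\xi=G\,\delta\Sigma$ of $\xi=L\xi$ at $q=0$, $z_1=\omega$, $z_2=-\omega$. Result 3 excludes this. The implicit function theorem therefore gives a locally unique analytic solution near $\omega$.

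This solution agrees with that of Result 1 near $z_k$ for large $k$, and hence in a whole upper half-disk. At nearby real frequencies $w$ is not identically zero, by continuity, so these solutions are radiating too. Thus $\omega$ is regular, and $\mathcal R$ is open.

### 3. Almost every frequency

As a function of $\lambda=z^2$, $G(p)$ is analytic off $[0,\infty)$. It has a non-negative imaginary part for $\operatorname{Im}\lambda>0$, and $0<G\le1/(p^2-\lambda)$ for $\lambda<0$. Hence

$$
G(p)=\int_{[0,\infty)}\frac{\mu_p(dE)}{E-\lambda},\qquad \mu_p\ge0 .
$$

Split this integral into a bounded interval $\mathcal I$ and its complement. The second part is $O(1/(1+p^2))$, so its contribution to $M$ is analytic across the interior of $\mathcal I$ in Hilbert-Schmidt norm. The contribution of the first part is trace class, because

$$
\int_p\mu_p(\mathcal I)\le\mathrm{const}\int_p\operatorname{Im}G(p)\big|_{\lambda=i}<\infty .
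$$

A trace-class-valued analytic function with non-negative imaginary part has non-tangential limits in Hilbert-Schmidt norm almost everywhere [17]. So $M$ has such limits. The regularized determinant $\det_2(1-\lambda M)$ is analytic and non-zero for $\operatorname{Im}\lambda>0$. By the Lusin-Privalov uniqueness theorem its limits are non-zero almost everywhere. The hypothesis of step 1 therefore holds at almost every frequency, which proves the alternative in Result 2(a).

If an open interval contains no regular frequency, the bounded harmonic function $\arg G(p)$ has boundary value zero almost everywhere on it. By reflection, $G(p)$ is analytic and real across the interval. Every $\mu_p$ vanishes there, so the interval is a gap.

If $\mathcal R$ were empty, every $\mu_p$ would be concentrated at $E=0$. This contradicts $0<G\le1/(p^2+y^2)$ as $y\to0$ with $p\ne0$.

### 4. Low density

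For $\omega\in[\omega_1,\omega_2]$, let $z$ run along straight lines from $i$ to $\omega+i$ to $\omega$. Denote quantities at $n=0$ by a superscript 0. The operator $M^0$ is continuous up to the real axis. There $z^{-2}-M^0$ is invertible, by uniqueness for scattering from a single inclusion. Hence $\|B^0\|$ has a finite maximum $b_0$ over all these paths.

At $z=i$ we have $\|B\|\le1$. Suppose that $\|B\|\le b_0+1$ on an initial part of a path. There $\Sigma$ is an entire function of the radial momentum $k$, and it is $O(n)$ on any fixed strip. For $\operatorname{Im}z\ge\min(1,\omega_1/4)$ this gives $M-M^0=O(n)$ directly.

Closer to the axis, Rouché's theorem shows that $k^2-z^2-\Sigma(k)$ has exactly one zero in $|k-\omega|\le\omega_1/2$, at a distance $O(n)$ from $z$. This zero cannot cross the real axis, because $G$ is bounded for $\operatorname{Im}z>0$. It thus stays in the upper half-plane. We may deform the radial integral in Eq. (7) onto the lower half of the circle $|k-\omega|=\omega_1/2$. On the new contour $G-G^0=O(n/(1+|k|^4))$, so again $M-M^0=O(n)$.

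It follows that $\|B\|\le b_0+O(n)$. For small $n$, continuity extends this bound to the whole path.

By Montel's theorem $\Sigma$ converges locally uniformly along some sequence $z_k\to\omega$. The deformed integral shows that $M$ converges as well, to $M^0+O(n)$. The limit of $z^{-2}-M$ is thus invertible. Since $\operatorname{Im}M^0\ne0$, the limiting $G$ is not real. Steps 1 and 2 show that $\omega$ is regular, which proves Result 2(b).
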